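\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\id}{id}
\def\CH{\mathrm{CH}}\def\CHM{\mathrm{CHM}}
\def\cA{\mathcal A}\def\cE{\mathcal E}\def\cF{\mathcal F}
\def\cH{\mathcal H}\def\cL{\mathcal L}\def\cN{\mathcal N}
\def\cO{\mathcal O}\def\cV{\mathcal V}\def\cW{\mathcal W}
\def\CC{\mathbb C}\def\QQ{\mathbb Q}
\def\fh{\mathfrak h}

\title[Motives of moduli spaces of bundles via Hecke modifications]{Motives of moduli spaces of bundles with and without fixed determinant via Hecke modifications}
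\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the motivic Harder--Narasimhan theorem of Fu, Hoskins and Pepin Lehalleur. It states that, over any field, the rational Chow motive of the moduli space of stable bundles of coprime rank and degree on a curve is the tensor product of the motives of the fixed determinant moduli space and of the Jacobian. We obtain all stable bundles as Hecke modifications of a split bundle, one of whose summands moves in the Jacobian. Elementary properties of Chow groups then reduce the theorem to the fact that multiplication by the rank is an automorphism of the motive of the Jacobian. The proof is the same in every characteristic, and the classical theorem of Harder and Narasimhan is a consequence of it.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

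Fix a field $k$, a smooth projective geometrically connected $k$-curve $C$ of genus $g$, and coprime integers $n\geq 1$ and $d$. Stable vector bundles on $C$ of rank $n$ and degree $d$ are parametrised by a smooth projective variety $\cN$. For $\cL\in\Pic^d(C)(k)$, we write $\cN_\cL$ for the fibre of $\det\colon\cN\to\Pic^d(C)$ over $\cL$.

The comparison between these two spaces goes back to Harder and Narasimhan \cite{HN}. By counting points over finite fields, they showed that the $n$-torsion of $\Jac(C)$ acts trivially on the $\ell$-adic cohomology of $\cN_\cL$, so that $\cN$ and $\cN_\cL\times\Jac(C)$ have the same cohomology. Over $\CC$, Atiyah and Bott \cite{AB} gave a gauge-theoretic proof, and Maulik and Shen \cite{MS} used the Hitchin fibration to extend the result to intersection cohomology in arbitrary degree. On the motivic side, del Ba\~no \cite{dB} studied the Chow motive of $\cN$ through the matrix divisors of Bifet, Ghione and Letizia \cite{BGL}.

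\subsection{The motivic Harder--Narasimhan theorem}

Fu, Hoskins and Pepin Lehalleur lifted the comparison to Chow motives \cite[Theorems 1.1 and 4.2]{FHPL}. The purpose of this paper is to give a simpler proof of their theorem, in the same generality (see Theorem \ref{thm main}).

\begin{thm}\label{thm intro}
The morphism $\phi\colon\cN_\cL\times\Jac(C)\to\cN$ given by $(E,A)\mapsto E\otimes A$ induces an isomorphism of rational Chow motives
\[ \fh(\cN_\cL)\otimes\fh(\Jac(C))\simeq\fh(\cN). \]
\end{thm}

The proof in \cite{FHPL} starts from the cohomological theorem of \cite{HN}. To transfer it to motives, it lifts $C$ and $\cL$ to characteristic zero, argues that $\fh(\cN_\cL)$ is abelian using a Chern class formula for the diagonal, and invokes Kimura finite-dimensionality and Wildeshaus' conservativity theorem \cite{Wildeshaus}.

None of these ingredients is used below. Besides the existence of the moduli spaces and of Quot schemes, we need basic properties of Chow groups and correspondences, and the fact that $[n]$ is an automorphism of $\fh(\Jac(C))$.

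\subsection{Strategy via Hecke modifications}

Put $J=\Jac(C)$ and $B=\Pic^d(C)$. The map $\phi$ is the base change to $\cN$ of
\[ \nu\colon J\to B,\qquad A\mapsto\cL\otimes A^{\otimes n}. \]
For any $B$-scheme, one can ask whether base change along $\nu$ creates new rational Chow classes. It does not for a product $B\times S$. This property passes along projective bundles, to open subschemes and to images of proper surjections. We link $\cN$ to a product by a chain of $B$-schemes
\begin{equation}\label{eq chain}
B\times C^m\longleftarrow Y\longrightarrow Q\ \supset\ U\ \subset\ P\longrightarrow\cN\times J\longrightarrow\cN .
\end{equation}
For $A\in J$ and a fixed divisor $D$ of large degree, let $V_A=(A\oplus\cO_C^{\oplus n-1})(D)$. Then $P$ parametrises non-zero maps from stable bundles to the $V_A$, the open set $U$ parametrises the injective ones, $Q$ parametrises all subsheaves of the $V_A$ of rank $n$ and degree $d$, and $Y$ parametrises chains of elementary modifications of the $V_A$.

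For the constant bundle $\cO_C(D)^{\oplus n}$, these constructions are known. The spaces $Q$ and $P$ and the codimension estimate for $P\setminus U$ come from \cite{BGL}. The tower $Y$ is used by Hoskins and Pepin Lehalleur, also for families of bundles \cite[\S3.1]{HPL_formula}, following ideas of Laumon and Heinloth. Matrix divisors with fixed determinant appear in \cite[\S6]{BD} and \cite{HPL_stack}, and motives of stacks of bundles with fixed determinant are computed in an appendix of \cite{HPL_mirror}. Our contribution is to follow only the cokernel of $\nu^*$ along the chain, and to let the summand $A$ move. The moving summand absorbs the determinant, so the base of the tower becomes a product over $B$ and no motive has to be computed.

\section{Background on motives}

All schemes are separated and of finite type over $k$, and all Chow groups have rational coefficients. We use the covariant functor $\fh$ from smooth projective varieties to the category $\CHM(k,\QQ)$ of Chow motives, so $\fh(f)$ is the class of the graph $\Gamma_f$.

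\begin{lemma}\label{lem criterion}
Let $f\colon X'\to X$ be a finite flat morphism of degree $e>0$ between equidimensional smooth projective varieties. Suppose that, over $\bar k$, the diagonal $\Delta_{X'}$ lies in the image of
\[ (f\times\id)^*\colon\CH^*(X\times X')\to\CH^*(X'\times X'). \]
Then $\fh(f)$ is an isomorphism in $\CHM(k,\QQ)$, with inverse $e^{-1}\,{}^t\Gamma_f$.
\end{lemma}
\begin{proof}
By \cite[Proposition 16.1.1]{Fulton}, we have $\Gamma_f\circ{}^t\Gamma_f=(f,f)_*[X']=e\Delta_X$, and $z\circ\Gamma_f=(f\times\id)^*z$ for every $z\in\CH^*(X\times X')$. Thus $e^{-1}\,{}^t\Gamma_f$ is a right inverse of $\Gamma_f$, and over $\bar k$ there is also a left inverse. The two agree, so ${}^t\Gamma_f\circ\Gamma_f=e\Delta_{X'}$ over $\bar k$. This equality then holds over a finite extension $k'$ of $k$. Pushing forward and dividing by $[k':k]$ gives it over $k$.
\end{proof}

We also need the following classical result on abelian varieties.

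\begin{prop}[{Deninger--Murre \cite[Theorem 3.1]{DM}}]\label{prop DM}
For an abelian variety $J$ of dimension $g$, there is a decomposition $\fh(J)=\bigoplus_{i=0}^{2g}\fh_i(J)$ such that $[n]$ acts on $\fh_i(J)$ by $n^i$. In particular, for $n\neq0$ and $S$ smooth and projective, $([n]\times\id)^*$ is an automorphism of $\CH^*(J\times S)$.
\end{prop}

\section{Chow groups under base change by an isogeny}

The map $\nu\colon J\to B$ is $[n]$ followed by an isomorphism. Hence it is finite and flat of degree $n^{2g}$, even when the characteristic of $k$ divides $n$. For a $B$-scheme $X$, let
\[ \nu_X\colon\widetilde X:=X\times_{B,\nu}J\to X \]
be its base change. If $T$ is a $k$-scheme, we always regard $X\times T$ as a $B$-scheme through the first factor, so that $\nu_{X\times T}=\nu_X\times\id_T$.

\begin{defn}
The \emph{variant Chow groups} of a $B$-scheme $X$ are
\[ \Var_i(X):=\coker\big(\nu_X^*\colon\CH_i(X)\to\CH_i(\widetilde X)\big). \]
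If $X$ is equidimensional, we put $\Var^c(X):=\Var_{\dim X-c}(X)$.
\end{defn}

\begin{lemma}\label{lem var}
Let $X$ be a $B$-scheme.
\begin{enumerate}[label=\emph{(\roman*)}, leftmargin=0.9cm]
\item If $S$ is smooth and projective, then $\Var_*(B\times S)=0$.
\item If $X'\to X$ is the projectivisation of a vector bundle of rank $r+1\geq1$, then $\Var_i(X')\simeq\bigoplus_{j=0}^r\Var_{i-j}(X)$.
\item A proper surjection $X'\to X$ induces a surjection $\Var_i(X')\to\Var_i(X)$.
\item An open immersion $U\subset X$ induces a surjection $\Var_i(X)\to\Var_i(U)$, which is bijective if $\dim(X\setminus U)<i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from Proposition \ref{prop DM}.

The other three statements hold with $\CH$ in place of $\Var$. For (ii), this is the projective bundle formula \cite[Theorem 3.3]{Fulton}. For (iv), it is the localisation sequence \cite[Proposition 1.8]{Fulton}. For (iii), given a subvariety $Z\subset X$, take a closed point of the fibre of $X'$ over the generic point of $Z$; its closure pushes forward to a positive multiple of $[Z]$.

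The hypotheses of (ii)--(iv) are preserved by base change along the finite map $\nu$. The maps involved are flat pull-backs, proper push-forwards and powers of $c_1(\cO(1))$, all of which commute with flat pull-back \cite[Propositions 1.7 and 2.5]{Fulton}. We conclude by passing to cokernels.
\end{proof}

\section{Motives of moduli spaces of stable bundles}

We use the following standard facts; see for instance \cite[Chapter 4]{HL}. The variety $\cN$ is smooth, projective and equidimensional, its formation commutes with field extensions, and $J$ acts on it by tensor product. The morphism $\det\colon\cN\to B$ is smooth, since its differential is the surjective trace map $H^1(\cE nd(E))\to H^1(\cO_C)$. Thus $\cN_\cL$ is smooth and projective. We regard $\cN$ as a $B$-scheme through $\det$, and we assume that it is non-empty, as otherwise there is nothing to prove.

In \S\ref{sec div} and \S\ref{sec hecke}, the field $k$ is algebraically closed. There is then a Poincar\'e bundle $\cA$ on $C\times J$ and, since $n$ and $d$ are coprime, a universal bundle $\cE$ on $C\times\cN$. Write $\pi$ for any projection $C\times S\to S$. Universality means that a family $F$ of stable bundles of rank $n$ and degree $d$ on $C\times S$ is isomorphic to $\cE_S\otimes\pi^*M$, for a unique morphism $S\to\cN$ and a line bundle $M$ on $S$. As stable bundles are simple, we have $M=\pi_*\cH om(\cE_S,F)$ canonically.

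\subsection{Matrix divisors with a moving summand}\label{sec div}

Fix an integer $c\geq0$ and a divisor $D$ on $C$ with
\begin{equation}\label{eq D}
\deg D>d/n+2g+c.
\end{equation}
Put $m:=n\deg D-d>0$. On $C\times J$, consider the bundle $\cV:=(\cA\oplus\cO^{\oplus n-1})(D)$. Its fibre over $A\in J$ is
\[ V_A=(A\oplus\cO_C^{\oplus n-1})(D),\qquad\text{with}\quad\det V_A=A(nD). \]

Let $Q\to J$ be the relative Quot scheme of length $m$ quotients of $\cV$. It is projective and parametrises pairs $(A,F)$, where $F\subset V_A$ has colength $m$. The universal subsheaf is a family of vector bundles of rank $n$ and degree $d$, and its determinant makes $Q$ a $B$-scheme. Let $U\subset Q$ be the open subscheme on which $F$ is stable.

\begin{lemma}\label{lem P}
There is a non-zero vector bundle on $\cN\times J$, with projectivisation $P$, and an open immersion of $B$-schemes $U\subset P$ whose complement has codimension greater than $c$.
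\end{lemma}
\begin{proof}
Let $R=p_0+\dots+p_c$ be a sum of distinct points of $C$, and let $(E,A)\in(\cN\times J)(k)$. By \eqref{eq D}, the bundle $V_A(-R)$ is a sum of line bundles whose degree exceeds the slope of the stable bundle $E\otimes\omega_C$. Thus $\Hom(V_A(-R),E\otimes\omega_C)=0$, and Serre duality gives $H^1(E^\vee\otimes V_A(-R))=0$. It follows that $H^1(E^\vee\otimes V_A)=0$ and that the evaluation map
\begin{equation}\label{eq ev}
\Hom(E,V_A)\longrightarrow\bigoplus_{j=0}^c\Hom(E|_{p_j},V_A|_{p_j})
\end{equation}
is surjective. Hence $\cW:=\pi_*\cH om(\cE,\cV)$ is a non-zero vector bundle on $\cN\times J$ whose formation commutes with base change.

Let $P$ be the bundle of lines in $\cW$, and let $P^\circ\subset P$ be the open set on which the map $E\to V_A$ has non-zero determinant, that is, is injective. A non-injective map is singular at each $p_j$, so \eqref{eq ev} sends it into a product of $c+1$ determinantal hypersurfaces. Since \eqref{eq ev} is a linear surjection, $P\setminus P^\circ$ has codimension at least $c+1$ in each fibre of $P\to\cN\times J$, and hence in $P$.

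It remains to identify $P^\circ$ with $U$. An $S$-point of $P^\circ$ consists of a morphism $S\to\cN\times J$, a line bundle $M$ on $S$ and a fibrewise injective map $\cE_S\otimes\pi^*M\to\cV_S$, up to isomorphisms of $M$. Such a map is injective with $S$-flat cokernel, so its image is an $S$-point of $U$. Conversely, an $S$-point $F\subset\cV_S$ of $U$ is fibrewise injective, and it gives an $S$-point of $P^\circ$ on writing $F\simeq\cE_S\otimes\pi^*M$ by universality. These constructions are mutually inverse and commute with the maps to $B$.
\end{proof}

\subsection{Iterated Hecke modifications}\label{sec hecke}

The moving summand is needed for the next lemma.

\begin{lemma}\label{lem Y}
There is a proper surjection of $B$-schemes $Y\to Q$, where $Y$ is an iterated projective bundle over the $B$-scheme $B\times C^m$.
\end{lemma}
\begin{proof}
Let $Y_0=J\times C^m$, with coordinates $(A,x_1,\dots,x_m)$, and let $\cF_0$ be the pull-back of $\cV$ to $C\times Y_0$. Given a rank $n$ bundle $\cF_{i-1}$ on $C\times Y_{i-1}$, restrict it to the graph of $x_i$, and let $Y_i\to Y_{i-1}$ be the projective bundle of rank one quotients of this restriction. On $C\times Y_i$, the pull-back of $\cF_{i-1}$ surjects onto a line bundle on the graph $G_i$ of $x_i$. Let $\cF_i$ be the kernel. Locally, the inclusion $\cF_i\subset\cF_{i-1}$ is $\mathrm{diag}(1,\dots,1,t)$, where $t$ is an equation of the Cartier divisor $G_i$. So $\cF_i$ is a vector bundle and $\det\cF_i=(\det\cF_{i-1})(-G_i)$.

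The projective variety $Y:=Y_m$ parametrises chains
\[ F_m\subset\dots\subset F_1\subset F_0=V_A\qquad\text{with}\quad F_{i-1}/F_i\simeq\cO_{x_i}. \]
The quotient $\cF_0/\cF_m$ is an iterated extension of $m$ sheaves that are $Y$-flat of length one, so it defines a morphism $Y\to Q$. This morphism is proper. It is surjective because every sheaf of length $m$ on $C$ has a composition series with factors of the form $\cO_x$.

Finally, the composite $Y\to Q\to B$ is given by $\det F_m=A(nD-x_1-\dots-x_m)$. It therefore factors through $Y_0$, on which it is the first component of the isomorphism
\[ J\times C^m\xrightarrow{\ \simeq\ }B\times C^m,\qquad(A,x)\mapsto\big(A(nD-x_1-\dots-x_m),\,x\big).\qedhere \]
\end{proof}

\subsection{Motives with and without fixed determinant}

\begin{thm}\label{thm main}
Let $k$ be any field, let $n$ and $d$ be coprime, and let $\cL\in\Pic^d(C)(k)$. Then
\[ \fh(\phi)\colon\fh(\cN_\cL)\otimes\fh(\Jac(C))\longrightarrow\fh(\cN) \]
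is an isomorphism in $\CHM(k,\QQ)$, with inverse $n^{-2g}\,{}^t\Gamma_\phi$.
\end{thm}
\begin{proof}
Put $T=\cN_\cL\times J$. The scheme $\widetilde\cN$ parametrises pairs $(E,A)$ with $\det E=\cL\otimes A^{\otimes n}$. The map $(E,A)\mapsto(E\otimes A^{-1},A)$ is an isomorphism $\widetilde\cN\simeq T$ that identifies $\nu_\cN$ with $\phi$. In particular, $\phi$ is finite and flat of degree $n^{2g}$. By Lemma \ref{lem criterion}, it suffices to show that $\Var^*(\cN\times T)=0$ when $k$ is algebraically closed.

Fix $c\geq0$. Lemmas \ref{lem P} and \ref{lem Y} provide the chain \eqref{eq chain}. We take its product with $T$ and apply Lemma \ref{lem var} from left to right:
\begin{align*}
\Var_*(B\times C^m\times T)&=0&&\text{by (i),}\\
\Var_*(Y\times T)&=0&&\text{by (ii),}\\
\Var_*(Q\times T)&=0&&\text{by (iii),}\\
\Var_*(U\times T)&=0&&\text{by (iv),}\\
\Var^c(P\times T)&=0&&\text{by (iv), as $P\setminus U$ has codimension greater than $c$,}\\
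\Var^c(\cN\times J\times T)&=0&&\text{by (ii),}\\
\Var^{c-g}(\cN\times T)&=0&&\text{by (iii), for the projection that forgets $J$.}
\end{align*}
As $c$ is arbitrary, this proves the theorem.
\end{proof}

\subsubsection{Consequences and comparison with earlier results}

Two of the inputs of \cite{FHPL} can now be deduced from the theorem. The first is the result of \cite{HN}.

\begin{cor}
Tensoring by $\gamma\in J[n](k)$ acts trivially on $\fh(\cN_\cL)$. Hence it acts trivially on $\CH^*(\cN_\cL)$ and on $H^*(\cN_{\cL,\bar k},\QQ_\ell)$, for any prime $\ell$ invertible in $k$.
\end{cor}
\begin{proof}
The automorphism $\tau(E,A)=(E\otimes\gamma,A\otimes\gamma^{-1})$ of $\cN_\cL\times J$ satisfies $\phi\circ\tau=\phi$, so $\fh(\tau)=\id$ by Theorem \ref{thm main}. Now compose $\tau$ with the inclusion of $\cN_\cL\times\{0\}$ and the projection to $\cN_\cL$.
\end{proof}

\begin{rmk}
By Theorem \ref{thm main}, $\fh(\cN_\cL)$ is a direct summand of $\fh(\cN)$. The second input, that $\fh(\cN_\cL)$ belongs to the thick tensor subcategory generated by $\fh(C)$, thus follows from del Ba\~no's corresponding theorem for $\cN$ \cite{dB}. This also avoids a difficulty in the proof of \cite[Proposition 4.1]{FHPL}, as written in the arXiv version. The degeneracy locus to which Porteous' formula is applied there has expected codimension $n^2(g-1)+1$. This is the codimension of the diagonal of $\cN$, but it exceeds that of the diagonal of $\cN_\cL$ by $g$.
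\end{rmk}

\end{document}
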